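# Beyond degrees of freedom: the exact order of the capacity gap in Gaussian interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohajer, Diggavi, Fragouli and Tse approximated, within a constant gap, the capacity of two-hop two-unicast Gaussian networks with one cross link missing from each hop. We show that no formula of that kind exists for the fully connected network. For almost all gains its sum capacity is $\log P-\Theta(\sqrt{\log P})$.

More generally, for every $K$ and almost all gains, we determine the exact order of the gap between sum capacity and its degrees-of-freedom approximation. We do this for the $K\times K\times K$ network and for the $K$-user interference channel. For every nondegenerate two-hop network, we also decide whether the gap is bounded, unbounded but $o(\log P)$, or of order $\log P$. The converses hold for arbitrary codes and rest on a new dimension-free entropy inequality.

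## 1. Introduction

### 1.1 Models

Logarithms are to base 2. Gains are real, constant and known to all nodes. Noises are independent standard Gaussians. Each transmitter has expected average power at most $P$, and
$$L=\tfrac12\log P.$$
Source $j$ has an independent uniform message $M_j$ for destination $j$. The sum capacity $C_\Sigma(P)$ is defined with deterministic codes and vanishing average error probability.

The **$K$-user interference channel** ($K\ge3$) is $Y_i=\sum_jG_{ij}X_j+N_i$, with all $G_{ij}\neq0$.

The **two-hop $K\times K\times K$ network** ($K\ge2$) is
$$Y=GX+N,\qquad V=HU+\tilde N.$$
Relay $i$ computes $U_i$ causally from $Y_i$, and destination $j$ observes $V_j$. The case $K=2$ is the XX network of [1].

Call the two-hop network *nondegenerate* if $G$ and $H$ are invertible and neither $G$ nor $F:=H^{-1}$ has a zero entry. For $K=2$ this means that all eight links are present and both hops have full rank. The cut-set bound is then $KL+O(1)$. Define the cross-ratio vectors $\alpha,\beta\in\mathbb R^{(K-1)^2}$ by
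$$\alpha_{ij}=\frac{G_{ij}G_{11}}{G_{i1}G_{1j}},\qquad \beta_{ij}=\frac{F_{ij}F_{11}}{F_{i1}F_{1j}}\qquad(2\le i,j\le K).$$

### 1.2 Previous results

The paper [1] poses the problem of approximating the capacity of the XX network within a constant gap, and solves it for the ZZ and ZS subnetworks. For fully connected networks and almost all gains, $C_\Sigma=KL-o(L)$. This is due to Gou, Jafar, Wang, Jeon and Chung [2] for $K=2$, and to Shomorony and Avestimehr [3] for all $K$.

For the interference channel, $C_\Sigma\le KL/2+O(1)$ [4]. Motahari, Oveis-Gharan, Maddah-Ali and Khandani [6], building on Cadambe and Jafar [5], proved $C_\Sigma=KL/2-o(L)$ for almost all gains. The dependence of the leading term on the arithmetic of the gains is studied in [7, 8, 9].

Cadambe and Jafar asked, in their frequency-selective model, whether the degrees-of-freedom approximation is accurate to $O(1)$ [5, Question 4]. They suspected that it is not. Constant-gap results outside an outage set are known for the X channel [10] and the symmetric interference channel [11]. Li and Özgür [12] bound the rate of convergence of vector-space schemes on parallel channels.

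For both of our models and generic gains, the gap was therefore known to be $o(L)$. To my knowledge, it was not known to be unbounded.

### 1.3 New results

Implied constants may depend on $K$ and the gains, but never on $P$ or the block length.

**Theorem 1.** For Lebesgue-almost all gains, the following hold as $P\to\infty$.

**(a)** The two-hop network has
$$C_\Sigma(P)=\frac K2\log P-\Theta\Big((\log P)^{1-\frac1{(K-1)^2+1}}\Big).$$

**(b)** The interference channel has
$$C_\Sigma(P)=\frac K4\log P-\Theta\Big((\log P)^{1-\frac1{(K-1)(K-2)}}\Big).$$

In particular, the gap is $\Theta(\sqrt{\log P})$ for the XX network and for the three-user interference channel.

For a real vector $\xi$, let $\mathcal I(\xi)$ be the ideal of integer polynomials vanishing at $\xi$. Call $\xi$ algebraic if all its coordinates are algebraic.

**Theorem 2.** For every nondegenerate two-hop network, the gap $\Gamma=KL-C_\Sigma(P)$ behaves as follows.

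1. If $\alpha=\beta$, or if $\mathcal I(\alpha)=\mathcal I(\beta)$ and $\alpha$ is algebraic, then $\Gamma=O(1)$.
2. If $\mathcal I(\alpha)=\mathcal I(\beta)$, $\alpha\ne\beta$ and $\alpha$ is not algebraic, then $\Gamma\to\infty$ and $\Gamma=o(L)$.
3. If $\mathcal I(\alpha)\ne\mathcal I(\beta)$, then $\Gamma=\Theta(L)$.

For example, take $G=\begin{pmatrix}1&1\\1&\alpha\end{pmatrix}$ and $H=\begin{pmatrix}1&1\\1&\beta\end{pmatrix}$. The pairs $(\sqrt2,-\sqrt2)$, $(e,\pi)$ and $(\sqrt2,\sqrt3)$ fall in cases 1, 2 and 3 respectively.

**Consequence for the problem of [1].** Consider any formula built by finitely many linear combinations, maxima and minima from logarithms of positive semialgebraic functions of the gains and $P$. The Gaussian bounds of [1] have this form. For fixed gains, such a formula equals $a\log P+O(1)$ for some $a$. By Theorem 1, its error is $\Omega(\sqrt{\log P})$ for almost every choice of gains. Allowing an outage set therefore does not restore a constant gap.

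**Sources of the ideas.** Sumset converses for interference channels originate with Etkin and Ordentlich [7]. Sun [13] recently used sumset bounds and a cross-ratio in a finite-field computation problem. The square root in Theorem 1 has a counterpart for finite sets in the theorem of Conlon and Lim on transcendental dilates [14]. Our entropy inequality combines Petridis's minimization idea [15] with the fibring inequality and penalized minimization used by Gowers, Green, Manners and Tao [16]. The coding schemes refine those of [2, 3, 6].

### 1.4 The number-theoretic input

For $p\in\mathbb Z[x]=\mathbb Z[x_1,\dots,x_m]$, let $\|p\|_1$ be the sum of the absolute values of its coefficients. Put
$$t(p)=\max\{1,\deg p,\log\|p\|_1\},\qquad t(0)=1.$$
Then $t(pq)\le t(p)+t(q)$ and $t(p_1+\dots+p_k)\le\max_it(p_i)+\log k$.

Call $\xi\in\mathbb R^m$ *typical* if there is a constant $C$ such that
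$$|p(\xi)|\ge2^{-Ct(p)^{m+1}}\quad\text{for all nonzero }p\in\mathbb Z[x].$$

**Theorem (Nesterenko [19] for $m=1$; Mikhailov [20] for all $m$).** Almost every $\xi\in\mathbb R^m$ is typical.

This is the only non-textbook result that we use without proof. Theorem 2 does not depend on it.

## 2. An entropy inequality for polynomial dilates

We write $h$ for differential entropy and $\mathbb H$ for Shannon entropy. Random vectors whose differential entropies are taken have finite second moments. We use three elementary facts, also in conditional form (see [18] for this calculus).

**(F1)** For independent $A,B,C$,
$$h(A-C)\le h(A+B)+h(C+B)-h(B).$$
Indeed, $h(A+B)+h(C+B)\ge h(A-C,\,C+B)\ge h(A-C)+h(B)$.

**(F2)** If $B_1,\dots,B_k$ are independent of each other and of $(A_1,\dots,A_k)$, then
$$I\big((A_l)_l;(A_l+B_l)_l\big)\le\sum_lI(A_l;A_l+B_l).$$

**(F3)** Let $X,E\in\mathbb R^n$ be arbitrarily dependent, with $\mathbb E\|E\|^2=O(n)$. Let $N$ be an independent standard Gaussian. Then $h(X+E)\le h(X+N)+O(n)$.

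To see this, take a second independent standard Gaussian $N'$. By data processing and (F2),
$$h(X+E)\le h(X+E+N+N')\le h(N+N')+I(X;X+N)+I(E;E+N').$$

For a random vector $Z$ of finite entropy, an independent copy $Z'$ and a matrix $T$, define
$$D_T(Z)=h(Z-TZ')-h(Z)\ge0.$$

**Theorem 3.** Let $T_1,\dots,T_m$ be commuting invertible matrices, and let $T_0=\mathrm{Id}$. For every $p\in\mathbb Z[x]$,
$$D_{p(T_1,\dots,T_m)}(Z)\le4(m+5)\,t(p)\sum_{k=0}^mD_{T_k}(Z).$$

The constant does not depend on the dimension, so the inequality applies to whole codewords. The bound is linear in $t(p)$, although writing $p$ down may take on the order of $t(p)^{m+1}$ bits. This difference produces the exponents in Theorem 1.

**Proof.** Assume $p\neq0$. Put
$$d=\deg p,\quad\nu=\|p\|_1,\quad b=\lceil\log(\nu^2+1)\rceil,\quad s=md+b+1,\quad\eta=1/s.$$
Then $s\le(m+5)t(p)$.

Let $W$ be any Euclidean-valued side information with $h(Z|W)$ finite, and let $(Z',W')$ be an independent copy of $(Z,W)$. Define
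$$D_T(Z|W)=h(Z-TZ'|W,W')-h(Z|W),\qquad\Phi(Z|W)=\sum_{k=0}^mD_{T_k}(Z|W).$$
These quantities are finite and nonnegative. Fix $\varepsilon>0$, and choose $W$ for which $\Phi(Z|W)+\eta I(Z;W)$ is within $\varepsilon$ of its infimum. Comparing with constant side information gives
$$\Phi(Z|W)+\eta I(Z;W)\le\Phi(Z)+\varepsilon.\tag{1}$$

*Step 1: adding one summand.* Let $(S,\Omega)$ be independent of $(Z,W)$, with $h(S|\Omega)$ finite. Let $u$ be a matrix commuting with every $T_k$. Put
$$S_+=S+uZ,\qquad\Omega_+=(\Omega,W),\qquad W_+=(W,\Omega,S_+).$$
The chain rule gives
$$h(S|\Omega)+h(Z|W)=h(S_+|\Omega_+)+h(Z|W_+).\tag{2}$$

Take an independent primed copy of all these variables. For $T=T_k$ we have $S_+-TS_+'=(S-TS')+u(Z-TZ')$. Hence
$$\begin{aligned}
&h(S-TS'|\Omega,\Omega')+h(Z-TZ'|W,W')\\
&\quad=h(S_+-TS_+',\,Z-TZ'\mid\Omega_+,\Omega_+')\\
&\quad\ge h(S_+-TS_+'|\Omega_+,\Omega_+')+h(Z-TZ'|W_+,W_+').
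\end{aligned}$$
Subtracting (2) and summing over $k$ gives
$$\Phi(S_+|\Omega_+)-\Phi(S|\Omega)\le\Phi(Z|W)-\Phi(Z|W_+).$$
By the choice of $W$, the right side is at most $\eta[h(Z|W)-h(Z|W_+)]+\varepsilon$. Using (2) again,
$$\Phi(S_+|\Omega_+)-\Phi(S|\Omega)\le\eta\big[h(S_+|\Omega_+)-h(S|\Omega)\big]+\varepsilon.\tag{3}$$

*Step 2: a long sum with small entropy.* From now on, every copy of $Z$ comes with its own copy of $W$. A bar denotes conditioning on all these copies of $W$.

Let $T_{(0)},\dots,T_{(s-1)}$ list the identity $b+1$ times and each of $T_1,\dots,T_m$ exactly $d$ times. Define
$$S_0=Z,\qquad S_{j+1}=S_j-T_{(j)}S_j',\qquad a_j=\bar h(S_j)-\bar h(Z),$$
where $S_j'$ is an independent copy of $S_j$.

Each $S_j$ is a combination of $2^j$ independent copies of $Z$. The coefficients are signed monomials in the $T_k$, and one of them is the identity. Start with that summand and add the others one at a time. Then (3) telescopes to
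$$\bar\Phi(S_j)\le\phi+\eta a_j,\qquad\text{where }\phi=\Phi(Z|W)+2^s\varepsilon.$$
Also $a_{j+1}-a_j=\bar D_{T_{(j)}}(S_j)\le\bar\Phi(S_j)$. Therefore
$$a_s\le\frac\phi\eta\big((1+\eta)^s-1\big)\le2s\phi.\tag{4}$$

*Step 3: the long sum absorbs $p(T)Z'$.* The coefficients of $S_s$ are the $2^s$ terms of the formal expansion of $\prod_j(\mathrm{Id}-T_{(j)})$. So every monomial of degree at most $d$ occurs with each sign at least $2^b\ge\nu^2+1$ times.

Write $-p(T)=u_1+\dots+u_\nu$, where the $u_l$ are signed monomials. We can group the summands of $S_s$ as
$$S_s=\sum_{l=1}^\nu u_lB_l+R.$$
Here each $B_l$ is a sum of $\nu$ copies of $Z$, and $B_1,\dots,B_\nu,R$ use disjoint sets of copies.

Let $f(k)=\bar h(Z_1+\dots+Z_k)$ for independent copies $Z_i$. The increments
$$f(k+1)-f(k)=\bar I(Z_1;Z_1+\dots+Z_{k+1})$$
are nonincreasing, by data processing. Moreover $f(\nu+1)\le\bar h(S_s)$, because $S_s$ has at least $\nu+1$ summands with coefficient $\mathrm{Id}$.

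For a fresh copy $Z'$ we have $S_s-p(T)Z'=\sum_lu_l(Z'+B_l)+R$. Data processing and (F2) give
$$\begin{aligned}
\bar h(S_s-p(T)Z')-\bar h(S_s)&=\bar I(Z';S_s-p(T)Z')\\
&\le\sum_l\bar I(Z';Z'+B_l)\\
&=\nu\big(f(\nu+1)-f(\nu)\big)\\
&\le f(\nu+1)-f(1)\le a_s.
\end{aligned}$$
Dropping independent summands gives $\bar h(Z-p(T)Z')\le\bar h(S_s-p(T)Z')$. By (4),
$$D_{p(T)}(Z|W)\le2a_s\le4s\phi.$$

*Step 4: removing the side information.* We have $I(Z-p(T)Z';W,W')\le2I(Z;W)$. Together with (1), this gives
$$\begin{aligned}
D_{p(T)}(Z)&\le D_{p(T)}(Z|W)+I(Z;W)\\
&\le4s\big(\phi+\eta I(Z;W)\big)\le4s\big(\Phi(Z)+(2^s+1)\varepsilon\big).
\end{aligned}$$
Let $\varepsilon\to0$. ∎

## 3. Approximation by polynomial values

For $\xi\in\mathbb R^m$, let $\kappa_\xi(L)$ be the least integer $\tau$ such that every $y\in[0,1]$ is within $2^{-L}$ of some $p(\xi)$ with $t(p)\le\tau$.

**Lemma 4.**

**(a)** If $\xi$ is typical, then $\kappa_\xi(L)=O(L^{1/(m+1)})$.

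**(b)** If $\xi$ is not algebraic, then $\kappa_\xi(L)=o(L)$.

**Proof.** (a) There are $2^{d^{m+1}}$ polynomials with degree less than $d$ in each variable and integer coefficients in $[0,2^d)$. Their values at $\xi$ have modulus at most $2^{O(d)}$. By the pigeonhole principle, some nonzero difference $q_d$ satisfies
$$t(q_d)=O(d),\qquad|q_d(\xi)|\le2^{-d^{m+1}+O(d)}.\tag{5}$$
Typicality gives $-\log|q_d(\xi)|=\Theta(d^{m+1})$. Hence there are $c\in(0,1)$ and $r_0\geq1$ such that, for every real $r\ge r_0$, some $q$ satisfies
$$cr\le-\log|q(\xi)|\le r,\qquad t(q)=O(r^{1/(m+1)}).$$

Apply this again to the remainder $r+\log|q(\xi)|\in[0,(1-c)r]$. Continue until the remainder is below $r_0$, and multiply the polynomials obtained. The bounds on their sizes form a geometric series. After adjusting the sign, we have for every $r\ge1$ a polynomial $e_r$ with
$$2^{-r}\le e_r(\xi)\le2^{r_0-r},\qquad t(e_r)=O(r^{1/(m+1)}).$$

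Expand $y$ greedily in $e_1(\xi),e_2(\xi),\dots$ with nonnegative integer digits. After step $r$ the remainder is below $2^{r_0-r}$, so every digit is at most $2^{r_0+1}$. Stop at $r=\lceil L+r_0\rceil$. The resulting polynomial has $t=O(L^{1/(m+1)})+O(\log L)$.

(b) Apply (5) in one variable to a transcendental coordinate of $\xi$. For large $d$ this gives $q$ with $t(q)=O(d)$ and $0<\theta:=q(\xi)\le2^{-d^2/2}$.

Expand $y$ greedily in $\theta,\dots,\theta^k$, where $k=\lceil L/\log(1/\theta)\rceil$. The digits are at most $1/\theta$, so
$$\kappa_\xi(L)\le k\,t(q)+\log(k/\theta)+1.$$
Thus $\limsup_L\kappa_\xi(L)/L=O(1/d)$, and $d$ is arbitrary. ∎

**Lemma 5.** Let $\alpha\ne\beta$ in $\mathbb R^m$, with $\alpha$ not algebraic. For all large $L$ there is $p$ with
$$|p(\alpha)|\le2^{-L},\qquad|p(\beta)|=\Omega(1/L),\qquad t(p)\le\kappa_\alpha(2L)+O(\log L).$$

**Proof.** Suppose $\alpha_1\ne\beta_1$, and let $k=\lceil2L\rceil$. Put $e_0=1$. For $1\le j\le k$ choose $e_j$ with
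$$|e_j(\alpha)-2^{-j}|\le2^{-2L},\qquad t(e_j)\le\kappa_\alpha(2L).$$
Choose $b_0\in\mathbb Z$ and $b_1,\dots,b_k\in\{0,1\}$ with $|\alpha_1-\sum_jb_j2^{-j}|\le2^{-k}$. Consider
$$p_0=x_1-\sum_{j=0}^kb_je_j,\qquad p_j=2e_j-e_{j-1}\quad(1\le j\le k).$$
All of these satisfy the bound on $t$, and $|p_j(\alpha)|\le(k+3)2^{-2L}\le2^{-L}$.

Let $\mu=\max_j|p_j(\beta)|$. Induction on $j$ gives $|e_j(\beta)-2^{-j}|\le\mu$. Evaluating $p_0$ at $\beta$ then gives
$$|\alpha_1-\beta_1|\le(k+1)\mu+2^{-k}.$$
So $\mu=\Omega(1/L)$. ∎

## 4. Converse for the two-hop network

Here $m=(K-1)^2$.

**Proposition 6.** Let $P\ge2$ and $\Delta=\max\{1,KL-C_\Sigma(P)\}$. There is a constant $C$, depending only on the gains, such that for every $p\in\mathbb Z[x]$:

1. if $|p(\alpha)|\le2^{-L}$ and $p(\beta)\neq0$, then $L+\log|p(\beta)|\le C\Delta\,t(p)$;
2. if $p(\beta)=0$ and $p(\alpha)\neq0$, then $L+\log|p(\alpha)|\le C\Delta\,t(p)$.

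**Proof.** Take a code of sum rate at least $KL-2\Delta$. By Fano's inequality, we may take its length $n$ so large that $\mathbb H(M_j|V_j)\le n$ for all $j$. Signals now denote blocks of length $n$.

Write $a\lesssim b$ for $a\le b+O(n\Delta)$, with a constant independent of $p$. Write $a\approx b$ if $a\lesssim b$ and $b\lesssim a$.

*Step 1: pairing inputs with outputs.* Put
$$A=G^{-1}Y=X+G^{-1}N,\qquad Z_j=(A_j,V_j)\in\mathbb R^{2n},\qquad Z=(Z_1,\dots,Z_K).$$
The power constraint and Fano's inequality give
$$h(V_j)\lesssim nL,\qquad h(A_j|V_j)\le\mathbb H(M_j|V_j)+h\big((G^{-1}N)_j\big)\lesssim0.\tag{6}$$
Since $U$ is a function of $Y$, and $h(Y)\ge I(M;V)+h(N)$,
$$h(Z)=h(Y)-n\log|\det G|+h(\tilde N)\gtrsim KnL.\tag{7}$$
In particular $h(Z)$ is finite. By the chain rule and the second-moment bounds, so are the entropies below.

Let $Z_{-j}$ be $Z$ with $Z_j$ omitted. From (6) and (7),
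$$h(Z_j)\approx h(Z_j|Z_{-j})\approx nL.\tag{8}$$

Define $T_{ij}=\operatorname{diag}(G_{ij}\mathrm{Id}_n,F_{ij}\mathrm{Id}_n)$ and $\ell_i(Z)=\sum_jT_{ij}Z_j$. Then
$$\ell_i(Z)=\big(Y_i,\ U_i+(F\tilde N)_i\big).$$
Because $U_i$ is a function of $Y_i$ alone,
$$h(\ell_i(Z))=h(Y_i)+h\big((F\tilde N)_i\big)\lesssim nL.\tag{9}$$

*Step 2: making the summands independent.* This step is a variant of the entropic Balog–Szemerédi–Gowers argument [17].

Given $Z$, draw $Z_1^*,\dots,Z_K^*$ independently, with $Z_j^*$ drawn from the conditional law of $Z_j$ given $Z_{-j}$. By (7) and (8),
$$h(Z,Z^*)\gtrsim2KnL,\qquad h(Z^*)\lesssim KnL.$$

Fix $i$, and let $E_j=T_{ij}(Z_j^*-Z_j)$. Replacing one component $Z_j$ by $Z_j^*$ preserves the law of $Z$. So each $\ell_i(Z)+E_j$ has the same law as $\ell_i(Z)$. Also $\ell_i(Z^*)=\ell_i(Z)+\sum_jE_j$. A volume-preserving change of variables and (9) give
$$h\big(\ell_i(Z^*),E\big)=h\big(\ell_i(Z),\ell_i(Z)+E_1,\dots,\ell_i(Z)+E_K\big)\lesssim(K+1)nL.$$

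The linear map $(Z,Z^*)\mapsto(Z^*,E)$ has log-determinant $O(n)$. Therefore
$$\begin{aligned}
2KnL\lesssim h(Z^*,E)&\le h(Z^*)+h\big(E\mid\ell_i(Z^*)\big)\\
&\lesssim KnL+(K+1)nL-h(\ell_i(Z^*)).
\end{aligned}$$
Thus $h(\ell_i(Z^*))\lesssim nL$. Condition on $Z$, drop independent summands and rescale. For every $i$ and every $j\ge2$,
$$h\big(T_{ij}^{-1}T_{i1}Z_1^*+Z_j^*\mid Z\big)\lesssim nL.\tag{10}$$

*Step 3: applying Theorem 3.* Let $Z_1^{**}$ be another conditionally independent copy of $Z_1^*$ given $Z$. Apply (F1), conditionally on $Z$, to
$$T_{ij}^{-1}T_{i1}Z_1^*,\qquad Z_j^*,\qquad T_{1j}^{-1}T_{11}Z_1^{**}.$$
By (8) and (10), and after rescaling,
$$h(Z_1^*-TZ_1^{**}\mid Z)\lesssim nL\qquad\text{for }T=T_{ij}T_{11}T_{i1}^{-1}T_{1j}^{-1}.$$
For $i=1$, this $T$ is the identity. For $i\ge2$, it is $\operatorname{diag}(\alpha_{ij}\mathrm{Id}_n,\beta_{ij}\mathrm{Id}_n)$.

Let a bar now denote conditioning on $Z_{-1}$. Write $Z_1^*=(A',V')$, $a=p(\alpha)$ and $b=p(\beta)$. Apply Theorem 3 to each conditional law of $Z_1$ given $Z_{-1}$, and average. This gives
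$$\bar h(A_1-aA',\,V_1-bV')\le nL+O\big(n\Delta\,t(p)\big).\tag{11}$$

*Step 4: a lower bound for the same entropy.* By (6) and (8),
$$\bar h(V_1)\approx nL,\qquad\bar h(A_1|V_1)\approx0.$$
The pair $(A_1,Z_{-1})$ is equivalent to $(Y,\tilde N_2,\dots,\tilde N_K)$. So $\bar h(V_1|A_1)=h(\tilde N_1)$, and (8) gives $\bar h(A_1)\approx nL$.

In case 2 we have $b=0$, and the left side of (11) is at least
$$\bar h(V_1)+\bar h(aA')\approx2nL+n\log|a|.$$
This proves case 2.

In case 1, use the chain rule and condition the second term further on $V_1$. The left side of (11) is at least
$$\bar h(A_1)+n\log|b|+\bar h(V')-\bar I(V';A_1-aA'\mid V_1).$$
Since $a^2\le1/P$, the vector $(G^{-1}N)_1-aA'$ has second moment $O(n)$. Hence
$$\begin{aligned}
\bar I(V';A_1-aA'\mid V_1)&\le\bar h(A_1-aA'|V_1)-\bar h(A_1|V_1)\\
&\le\mathbb H(M_1|V_1)+h\big((G^{-1}N)_1-aA'\big)-\bar h(A_1|V_1)\lesssim0.
\end{aligned}$$
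So the left side of (11) is $\gtrsim2nL+n\log|b|$, which proves case 1. ∎

**The lower bounds on the gap.** Suppose $\alpha\ne\beta$ and $\alpha$ is not algebraic. Lemma 5 and Proposition 6 give
$$\Delta=\Omega\Big(\frac L{\kappa_\alpha(2L)+\log L}\Big).$$
By Lemma 4(b) this tends to infinity, as claimed in Theorem 2(2). If $\alpha$ is typical, it is $\Omega(L^{m/(m+1)})$ by Lemma 4(a).

The first row, the first column and the cross-ratios are smooth coordinates on matrices without zero entries. Matrix inversion is a diffeomorphism. Hence, for almost all $(G,H)$, the vectors $\alpha$ and $\beta$ are typical and distinct. This proves the converse in Theorem 1(a).

If $\mathcal I(\alpha)\ne\mathcal I(\beta)$, some fixed polynomial vanishes at exactly one of $\alpha$ and $\beta$. Proposition 6 then gives $\Delta=\Omega(L)$. Since $\Gamma\le KL$, this proves Theorem 2(3).

## 5. Converse for the interference channel

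**Normalization.** Scaling the rows and columns of $G$ changes the powers and noise variances by constant factors. The resulting sum capacity lies between $C_\Sigma(cP)$ and $C_\Sigma(c'P)$ for some constants $c,c'>0$. So Theorem 1(b) is invariant under such scaling.

The $K(K-1)$ cross links form a connected bipartite graph on $2K$ vertices. Fix a spanning tree, and scale so that its $2K-1$ gains equal 1. There remain
$$m=K(K-1)-(2K-1)=(K-1)(K-2)-1$$
cross gains, which we call $\alpha\in\mathbb R^m$, and the direct gains $g_1,\dots,g_K$. Together with the original tree gains, these are smooth coordinates. So it suffices to treat almost all $(\alpha,g)$.

Assume that $\alpha$ is typical. Let $\Delta=\max\{1,KL/2-C_\Sigma(P)\}$, and use $\lesssim$ and $\approx$ as before. Take a long code with $\sum_iR_i\ge KL/2-2\Delta$. Put $Z_j=X_j+N_j^\circ$, where the $N_j^\circ$ are fresh independent standard Gaussians.

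*Step 1: the entropies are close to $nL/2$.* Fano's inequality and (F3) give
$$nR_j\lesssim h(g_jX_j+N_j)\lesssim h(Z_j)$$
and
$$h\Big(\sum_{j\ne i}G_{ij}Z_j\Big)\lesssim h(Y_i|X_i)\lesssim n(L-R_i).$$
Dropping summands shows that $R_i+R_j\le L+O(\Delta)$ for $i\ne j$. The average of $R_i+R_j$ over all pairs is at least $L-O(\Delta)$. So every pair sum is $L+O(\Delta)$.

Since $K\ge3$, every $R_i$ equals $L/2+O(\Delta)$. Consequently, for distinct $i,j,k$,
$$h(Z_j)\approx h(G_{ij}Z_j+G_{ik}Z_k)\approx nL/2.\tag{12}$$

*Step 2: following the tree.* Write $A\sim B$ if, for independent copies and at least one choice of sign,
$$h(A\pm B)\lesssim\tfrac12\big(h(A)+h(B)\big).$$
This relation is symmetric and invariant under common scaling. By (F1) it is transitive, provided it is used a bounded number of times.

Following paths in the tree, (12) gives $Z_j\sim Z_k$ for all $j\ne k$. Applying (F1) to $Z_1\sim Z_2$ gives $D_{\mathrm{Id}}(Z_1)\lesssim0$.

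Let $\alpha_l=G_{ij}$ be a gain outside the tree. Receiver $i$ has a tree neighbour $k\notin\{i,j\}$, so
$$\alpha_lZ_1\sim\alpha_lZ_j\sim Z_k\sim Z_1.$$
Thus $D_{\pm\alpha_l}(Z_1)\lesssim0$ for one choice of sign. Changing the signs of variables does not change $t(p)$. Theorem 3 therefore gives, for every $p$ and both signs,
$$D_{\pm p(\alpha)}(Z_1)=O\big(n\Delta\,t(p)\big).\tag{13}$$

*Step 3: the desired signal is aligned with the interference.* By Lemma 4(a), there is $p$ with
$$|p(\alpha)-g_1|\le2^{-L},\qquad t(p)=O(L^{1/(m+1)}).$$
Let $k$ be a tree neighbour of receiver 1. Reveal to receiver 1 all inputs except $X_1$ and $X_k$. Then
$$nR_1\lesssim h(g_1X_1+X_k+N_1)-h(Z_k)\lesssim h\big(p(\alpha)Z_1+Z_k\big)-h(Z_k).$$
The second step is (F3) with $X=p(\alpha)Z_1+X_k$ and
$$E=(g_1-p(\alpha))X_1-p(\alpha)N_1^\circ+N_1,$$
which has second moment $O(n)$.

Choose a sign $\sigma$ with $h(Z_k+\sigma Z_1')\lesssim nL/2$, where $Z_1'$ is an independent copy of $Z_1$. By (F1),
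$$h\big(Z_k+p(\alpha)Z_1\big)\le h(Z_k+\sigma Z_1')+D_{\sigma p(\alpha)}(Z_1).$$
With (12) and (13), this gives $R_1=O(\Delta\,t(p))$. But $R_1=L/2+O(\Delta)$. Hence $\Delta=\Omega(L^{m/(m+1)})$, which is the converse in Theorem 1(b).

## 6. Achievability

We use polynomial constellations as in [2, 3, 6]. To obtain the right minimum distance, we superpose $J$ layers with randomly chosen real weights.

### 6.1 Random layering

Let $\mathcal P_d\subset\mathbb Z[x]$ consist of the polynomials with degree less than $d$ in each variable and coefficients in $[-2^d,2^d)$. Then
$$\log|\mathcal P_d|=(d+1)d^m,\qquad\mathcal P_d\pm\mathcal P_d\subset\mathcal P_{d+1}.$$

**Lemma 7.**

**(a)** For every finite family of nonzero vectors $v\in\mathbb R^J$, there is $\rho\in[0,1]^J$ such that every member satisfies
$$|\rho\cdot v|\ge\delta:=\Big(4\sum_{v'}\|v'\|_\infty^{-1}\Big)^{-1}.$$

**(b)** Let $\lambda:\mathbb Z[x]^s\to\mathbb R$ be additive, and suppose that
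$$|\lambda(w)|\ge2^{-Cd^{m+1}}\quad\text{for all }d\ge1\text{ and all nonzero }w\in\mathcal P_d^s.\tag{14}$$
For fixed $J>3^{m+1}C$, uniformly in $d$,
$$\sum_{0\ne(w_1,\dots,w_J)\in(\mathcal P_d^s)^J}\ \frac1{\max_k|\lambda(w_k)|}=O\big(|\mathcal P_d|^{sJ}\big).$$

**Proof.** (a) For uniform $\rho$ we have $\Pr(|\rho\cdot v|<\delta)\le2\delta/\|v\|_\infty$. Take a union bound.

(b) Let $\delta_r=\frac12\,2^{-C(r+1)^{m+1}}$. For $r\le d$, the box $\mathcal P_d^s$ is a disjoint union of translates of $\mathcal P_r^s$. By (14) at level $r+1$, each translate contains at most one $w$ with $|\lambda(w)|<\delta_r$.

So the fraction of $J$-tuples with $\max_k|\lambda(w_k)|<\delta_r$ is at most $2^{-Jr^{m+1}}$. No nonzero tuple has its maximum below $\delta_d$. The sum is therefore at most
$$|\mathcal P_d|^{sJ}\Big(\delta_1^{-1}+\sum_{r\ge1}2^{-Jr^{m+1}}\delta_{r+1}^{-1}\Big).$$
The series converges because $r+2\le3r$. ∎

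### 6.2 The interference channel

Keep the normalization of Section 5, with $\alpha$ typical. For $i\ne j$, write $G_{ij}=\tau_{ij}(\alpha)$ with $\tau_{ij}\in\{1,x_1,\dots,x_m\}$. Define
$$\lambda_i(a,b)=g_ia(\alpha)+b(\alpha).$$

We first show that $\lambda_i$ satisfies (14), with $s=2$, for almost every $g_i$. Typicality gives $|a(\alpha)|\ge2^{-Cd^{m+1}}$ for nonzero $a\in\mathcal P_d$. This also handles the pairs $(0,b)$. Consider the set of $g_i$ for which
$$|\lambda_i(a,b)|<2^{-(C+5)d^{m+1}}$$
for some $a,b\in\mathcal P_d$ with $a\ne0$. Its measure is at most $2|\mathcal P_d|^22^{-5d^{m+1}}\le2^{1-d^{m+1}}$. By Borel–Cantelli, almost every $g_i$ lies in only finitely many of these sets. If also $g_i\notin\mathbb Q(\alpha)$, enlarging the constant covers those finitely many $d$.

Fix $J$ large. Apply Lemma 7 to the union of the $K$ families given by $\lambda_1,\dots,\lambda_K$ at level $d+K+1$. We obtain $\rho$ and $\delta$, with $\log(1/\delta)\le2Jd^{m+1}+O(d^m)$, such that
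$$\Big|\sum_k\rho_k\lambda_i(w_k)\Big|\ge\delta\quad\text{for all }i\text{ and all nonzero }w\in(\mathcal P_{d+K+1}^2)^J.$$

Transmitter $j$ draws $a_j$ uniformly from $\mathcal P_d^J$ and sends $X_j=\delta^{-1}\sum_k\rho_ka_{jk}(\alpha)$. Then
$$Y_i=\delta^{-1}\sum_k\rho_k\lambda_i(a_{ik},b_{ik})+N_i,\qquad b_{ik}=\sum_{j\ne i}\tau_{ij}a_{jk}\in\mathcal P_{d+K}.$$
Distinct pairs $(a_i,b_i)$ give noiseless outputs at least 1 apart. So $Y_i$ and $\lfloor N_i\rfloor$ determine $a_i$, and
$$I(a_i;Y_i)\ge Jd^{m+1}-O(1).$$
Independent random outer codes achieve these rates simultaneously.

Finally, $\log|X_j|\le2Jd^{m+1}+O(d^m)$. We can therefore meet the power constraint with $2Jd^{m+1}=L-O(L^{m/(m+1)})$. This completes the proof of Theorem 1(b). ∎

### 6.3 The two-hop network

Index the variables by $2\le i,j\le K$. Let $\tau_{ij}=x_{ij}$ for these indices, and let $\tau_{ij}=1$ if $i=1$ or $j=1$. There are nonzero constants $r_i,c_j,r_i',c_j'$ such that
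$$G_{ij}=r_i\tau_{ij}(\alpha)c_j,\qquad F_{ij}=r_i'\tau_{ij}(\beta)c_j'.$$

**Lemma 8.** Let $\Lambda$ be a $\mathbb Z[x]$-module. Let $\varphi,\psi:\Lambda\to\mathbb R$ be additive maps with
$$\varphi(pw)=p(\alpha)\varphi(w),\qquad\psi(pw)=p(\beta)\psi(w).$$
Let $\mathcal A\subset\mathcal B\subset\Lambda$ be finite sets such that:

- $\sum_j\tau_{ij}a_j\in\mathcal B$ for all $i$ and all $a_1,\dots,a_K\in\mathcal A$;
- $|\varphi|,|\psi|\le Q$ on $\mathcal B$;
- $|\varphi|,|\psi|\ge\delta>0$ on the nonzero elements of $\mathcal B+\mathcal B-\mathcal B-\mathcal B$.

Then $C_\Sigma(P)\ge K\log|\mathcal A|-C_0$ whenever $L\ge\log(Q/\delta)+C_0$. The constant $C_0$ depends only on the gains.

**Proof.** Rescale $\varphi$ and $\psi$ so that $\delta=1$. Source $j$ draws $a_j$ uniformly from $\mathcal A$ and sends $\varphi(a_j)/c_j$. Then
$$Y_i/r_i=\varphi(b_i)+N_i/r_i,\qquad b_i=\sum_j\tau_{ij}a_j.$$
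Relay $i$ finds $\hat b_i\in\mathcal B$ with $\varphi(\hat b_i)$ nearest to $Y_i/r_i$. In the next time slot it sends $r_i'\psi(\hat b_i)$. The power constraints hold if $C_0$ is large.

The error $e_i=\hat b_i-b_i$ satisfies $|\varphi(e_i)|\le2|N_i/r_i|$. Distinct elements of $\mathcal B-\mathcal B$ have $\varphi$-values at least 1 apart. So $e_i$ is determined by $\lfloor\varphi(e_i)\rfloor$, an integer with bounded second moment. Hence $\mathbb H(e_i)=O(1)$.

We have $r_i'\psi(b_i)=\sum_jF_{ij}\psi(a_j)/c_j'$ and $HF=\mathrm{Id}$. Therefore
$$V_j=\psi(a_j)/c_j'+\sum_iH_{ji}r_i'\psi(e_i)+\tilde N_j.$$
So $V_j$, $(e_i)_i$ and $\lfloor c_j'\tilde N_j\rfloor$ determine $a_j$. This gives $I(a_j;V_j)\ge\log|\mathcal A|-O(1)$. Independent random outer codes on the induced memoryless channel achieve these rates. ∎

The remaining claims fall into four cases.

**Typical $\alpha$ and $\beta$.** Evaluation at $\alpha$ and evaluation at $\beta$ both satisfy (14) with $s=1$. For a large fixed $J$, take
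$$\Lambda=\mathbb Z[x]^J,\qquad\mathcal A=\mathcal P_d^J,\qquad\mathcal B=\mathcal P_{d+K}^J,$$
and
$$\varphi(w)=\sum_k\rho_kw_k(\alpha),\qquad\psi(w)=\sum_k\rho_k'w_k(\beta).\tag{15}$$
Choose $\rho$ and $\rho'$ by Lemma 7 at level $d+K+2$. We may take $Q=2^{O(d)}$, so
$$\log(Q/\delta)\le Jd^{m+1}+O(d^m),\qquad\log|\mathcal A|\ge Jd^{m+1}.$$
Lemma 8 applies with $Jd^{m+1}=L-O(L^{m/(m+1)})$. This completes the proof of Theorem 1(a).

**Equal ideals.** Suppose $\mathcal I(\alpha)=\mathcal I(\beta)$, and let $\mathcal R=\mathbb Z[x]/\mathcal I(\alpha)$. Both evaluations are injective on $\mathcal R$. Let $\mathcal R_d$ be the image of $\{p:t(p)\le d\}$. Then
$$d\le\log|\mathcal R_d|=O(d^{m+1}).$$
Because this growth is polynomial, for every $\varepsilon>0$ there is $d$ with
$$\log|\mathcal R_{d+K+2}|\le(1+\varepsilon)\log|\mathcal R_d|.$$

Fix this $d$. Take $\Lambda=\mathcal R^J$, $\mathcal A=\mathcal R_d^J$, $\mathcal B=\mathcal R_{d+K}^J$ and the maps (15). The nonzero values of both evaluations on the finite set $\mathcal R_{d+K+2}$ are bounded away from zero. So Lemma 7(a) gives $\delta\ge c_d|\mathcal R_{d+K+2}|^{-J}$, while $Q=O_d(J)$. Thus
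$$\log(Q/\delta)\le(1+\varepsilon)\log|\mathcal A|+\log J+O_d(1).$$
Letting $J$ grow with $L$ gives $\liminf C_\Sigma/L\ge K/(1+\varepsilon)$. Hence $\Gamma=o(L)$, which completes Theorem 2(2).

**Equal ideals, with $\alpha$ algebraic.** Let $\Lambda=\mathbb Q(\alpha)$, a number field of degree $D$. Let $\varphi$ be its inclusion in $\mathbb R$, and let $\psi$ be the embedding that sends $\alpha$ to $\beta$.

Fix an integral basis. Let $\mathcal O_k$ be the set of algebraic integers whose coordinates in this basis have modulus at most $k$. Choose a positive integer $q$ such that every $q\alpha_{ij}$ is an algebraic integer. For a large constant $C$, the sets $\mathcal A=q\mathcal O_k$ and $\mathcal B=\mathcal O_{Ck}$ satisfy $\mathcal A\subset\mathcal B$ and the first condition of Lemma 8.

A nonzero $w\in\mathcal O_{4Ck}$ has norm of modulus at least 1, and all its conjugates are $O(k)$. So $|\varphi(w)|,|\psi(w)|=\Omega(k^{1-D})$. Therefore $Q/\delta=O(k^D)$, while $|\mathcal A|\ge k^D$. Taking $k$ to be a suitable integer of order $2^{L/D}$ gives $C_\Sigma\ge KL-O(1)$.

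**Equal cross-ratios.** Suppose $\alpha=\beta$. Relay $i$ sends $\theta(r_i'/r_i)Y_i$, where $\theta>0$ is a small constant that ensures the power constraint. The end-to-end matrix is
$$\theta H\operatorname{diag}(r_i'/r_i)\,G=\theta\operatorname{diag}(c_j/c_j'),$$
and the noise variance is bounded. So $C_\Sigma\ge KL-O(1)$.

With the cut-set bound, the last two cases prove Theorem 2(1). ∎

## 7. What remains open

Theorem 1 determines the order of the gap but not its leading constant. Theorem 2(3) does not give the exact degrees of freedom. We have also not treated complex gains, or links whose strengths grow as different powers of $P$.
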